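\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sx}{\mathsf x}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Splitting at a simple resonance by an energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a simple resonance of a convex analytic near-integrable Hamiltonian system, a generic
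perturbation creates a whiskered torus whose whiskers intersect and are exponentially close.
We give a short self-contained proof of Rudnev's quantitative form of this fact. One Kolmogorov
iteration constructs each whisker, convexity shows that the two whiskers share their torus, and
an elementary energy inequality bounds the splitting. No vector field is straightened in the
last step. We also show by an example that the term of Rudnev's estimate which accounts for the
coupling between the slow and fast actions requires a restriction, and we give an estimate that
holds beyond it.
\end{abstract}

\tableofcontents

\section{Introduction}

Arnold's mechanism of instability \cite{A} rests on partially hyperbolic invariant tori whose
asymptotic manifolds, or whiskers, intersect. Consider a real-analytic Hamiltonian
\begin{equation}\label{ham}
H(p,q)=H_0(p)+\eps H_1(p,q,\eps),\qquad (p,q)\in\R^{n+1}\times\T^{n+1},\quad n\ge2,
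\end{equation}
with $H_0$ convex. Near a simple resonance it is close to a pendulum coupled to $n$ fast
rotators. One wants to know that the torus over the saddle of the pendulum survives, that its
whiskers meet, and how far apart they can be.

The survival of such tori is due to Treschev \cite{Tr}, following Graff \cite{Gr}. Eliasson
\cite{El} found $2n+2$ homoclinic orbits as critical points of a function on a torus; see also
\cite{DG}. Sauzin \cite{Sa}, Lochak, Marco and Sauzin \cite{LMS}, and Rudnev and Wiggins
\cite{RW} described the whiskers by solutions of the Hamilton--Jacobi equation. The difference
of two solutions is a first integral of a nearly constant vector field. Sauzin straightens this
field in a complex domain and then estimates Fourier coefficients. Straightening, or the related
flow-box coordinates, goes back to Lazutkin \cite{La} and remains the standard tool
\cite{DGS,BFGS,Gu}.

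Rudnev \cite[Theorem 1]{Ru} stated the result for the general system \eqref{ham}, with an
explicit smallness condition and explicit constants in the exponent. His proof develops a KAM
theory on non-compact bi-cylinders, identifies the tori of the two whiskers through a
``sputnik'' symmetry, and runs a second Newton iteration to straighten the field. (I have not
been able to consult the subsequent paper \cite{RT}.)

The proof given here has three ingredients.
\begin{enumerate}
\item Kolmogorov's iteration \cite{Ko} is applied to a whole whisker. This idea is from
\cite{RW,Ru}. We use the coordinate that linearises the hyperbolic motion, as the
parameterization method does \cite{FHLM}. The domain is then bounded and star-shaped, and one
linear lemma suffices.
\item The stable whisker is obtained by reversing time. A few lines of convexity show that it
has the same torus, energy and cohomology class as the unstable one. This is the calibration
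argument familiar from Mather's theory \cite{Ma}, and it replaces the sputnik.
\item A weighted $L^2$ norm of the splitting potential decays exponentially as the complex
domain shrinks (Lemma~\ref{energy}). This replaces the straightening.
\end{enumerate}
The third ingredient is the main simplification, and I have not met it in the literature on
splitting. Recovering a derivative by shrinking the domain is the old Cauchy--Kovalevskaya
device, and the damping of Fourier modes at the rate $|k\cdot\omega|$ recalls continuous
averaging \cite{PT}. Apart from elementary analysis, the only result we quote without proof is
the Lusternik--Schnirelmann theorem that a smooth function on $\T^n$ has at least $n+1$
critical points.

Section 2 states the theorem, compares it with the statement printed in \cite{Ru}, which needs
a correction, and derives a normal form. Section 3 constructs a whisker. Section 4 treats the
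splitting and ends with the example behind the correction. The linear equations and the
convergence of the iteration are in the appendices.

\section{Normal form near the separatrix}

\subsection{Preliminaries}

As in \cite{Ru}, choose action-angle variables $p=(y,I)$, $q=(x,\varphi)\in\T\times\T^n$ in
which the resonant torus is $p=0$ and $x$ is the resonant angle.

\medskip\noindent\textbf{Notation.} For $k\in\Z^n$ let $|k|=\sum|k_i|$. Imaginary parts of
angles, and the vector $\theta$ below, are measured in the maximum norm. Other norms are
Euclidean unless stated otherwise. The mean over the $n$ fast angles is $\av{\cdot}$. The
constants $C$, $c$, and those implied by $O$ and $\asymp$, depend only on the quantities listed
in Theorem~\ref{main}.

\medskip\noindent\textbf{Model statement.}
\begin{enumerate}
\item $H_0$ and $H_1$ are holomorphic for $|p|<1$, $|\Im q|<\sigma_0$, with $|H_0|\le M_0$ and
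$|H_1|\le1$. They are real on real arguments, and there $H_0$ is convex.
\item $\nabla H_0(0)=(0,\omega_0)$, where $|k\cdot\omega_0|\ge\gamma_0|k|^{-\tau}$ for all
$k\ne0$, and $\tau\ge n-1$.
\item $Q=D^2H_0(0)\ge R_0>0$.
\end{enumerate}
Completing the square defines $a>0$, $\theta\in\R^n$ and a positive definite matrix $A$:
\[
Qp\cdot p=a\,(y+\theta\cdot I)^2+a\,AI\cdot AI .
\]

\begin{assumption}\label{gp}
The function $U(x)=\av{H_1(0,x,\cdot,\eps)}$ has a unique absolute maximum on $\T$, and this
maximum is non-degenerate.
\end{assumption}

Place the maximum at $x=0$ and drop constants, so that $H_0(0)=U(0)=0$. Then
$U=-\frac12\lambda^2\psi^2$, where $\lambda>0$ and $\psi$ is real-analytic with $\psi'(0)=1$ and
$\psi(x+2\pi)=-\psi(x)$. If $U$ depends on $\eps$, our hypotheses on it are understood to be
uniform in $\eps$. The exponent of the saddle is
\[
\Lambda=\lambda\sqrt{a\eps}.
\]

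Let $x_0(s)$ solve $x_0'=\psi(x_0)$, $x_0(0)=\pi$. A pair $0<\rho<\pi/2$,
$0<\sigma_2<\sigma_0$ is \emph{admissible} if $x_0$ is holomorphic near the strip
$|\Im s|\le\rho$, and $x_0'\neq0$, $|\Im x_0|<\sigma_2$ on that strip. These are the ``best
constants'' of \cite{Ru}. Given $\sigma_2$, every small $\rho$ is admissible. For the pendulum,
$\rho$ can approach $\pi/2$ as $\sigma_2$ grows.

\subsection{The theorem}

\begin{theorem}\label{main}
Assume the Model statement and Assumption~\ref{gp}. Let $(\rho,\sigma_2)$ be admissible with
$|\theta|\sigma_2\le\sigma_0/2$, and let $0<r<\pi$. There is
$C_*=C_*(n,\tau,\sigma_0,\psi,\rho,\sigma_2,r)$ such that the following holds whenever
$0<\sigma_1<\sigma_0$, $\delta_0=\sigma_0-\sigma_1$ and
\begin{equation}\label{small}
0<\eps<\eta^2,\qquad
\eta=\frac{\lambda^2\sqrt{R_0}\,\min(\gamma_0\delta_0^{\tau+1},R_0)}{C_*M_0}.
\end{equation}
\begin{enumerate}
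\item There is an analytic invariant $n$-torus $\cT$ on which the flow is conjugate to the
rotation with frequency $\omega_0$. It lies in two analytic Lagrangian manifolds $W^u$, $W^s$,
whose orbits tend to $\cT$ in the past and in the future respectively. Over $|x|\le2\pi-r$ they
are graphs of closed one-forms $p^u$, $p^s$. All these objects are continuous in $\eps$ if
$H_1$ is.
\item For $r\le x\le2\pi-r$, each of the forms $p^u(x,\varphi)-p^s(x-2\pi,\varphi)$ and
$p^u(x-2\pi,\varphi)-p^s(x,\varphi)$ is the differential of a function $\fS$ with
\begin{equation}\label{est}
|\fS|+|d\fS|\le\frac{\eps}{\eta\sqrt{R_0}}\,\max_{k\ne0}\,
\exp\Big(-\frac{\rho|k\cdot\omega_0|}{\Lambda}
-\big(\sigma_1+\tfrac12\delta_0-|\theta|\sigma_2\big)|k|\Big).
\end{equation}
If $|\theta|\sigma_2\le\delta_0/4$, and in particular if $\theta=0$, it follows that
\begin{equation}\label{printed}
|\fS|+|d\fS|\le\frac{\eps}{\eta\sqrt{R_0}}\sum_{k\ne0}
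\exp\Big(-\Big|k\cdot\Big(\frac{\rho\,\omega_0}{\Lambda}+\sigma_2\theta\Big)\Big|
-\sigma_1|k|\Big).
\end{equation}
\item $W^u$ and $W^s$ intersect along at least $2n+2$ orbits homoclinic to $\cT$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{Ru}]
Condition \eqref{small} is the smallness condition of \cite[Theorem 1]{Ru}. Actions are measured
there in units of $\sqrt{\eps/R_0}$, which turns our prefactor into $\sqrt\eps/\eta$. The
exponent there has $\rho R_0/(\lambda\sqrt\eps)$ in place of $\rho/\Lambda$. Under the
normalisation $a=R_0\le1$ made in \cite{Ru}, that is the smaller number, and \eqref{est} implies
this version of \eqref{printed} as well. For general $a$ it does so after $\rho$ is multiplied
by $\min(1,1/(R_0\sqrt a))$.

Two differences remain. First, \cite{Ru} puts no restriction on $|\theta|\sigma_2$. Ours can
always be met by choosing $\sigma_2$ small, and Remark~\ref{example} shows that \eqref{printed}
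is false without a restriction of this kind. Second, our $C_*$ depends on $r$ and on the chosen
pair $(\rho,\sigma_2)$. When $\theta\ne0$ it therefore depends on $\theta$, and for
\eqref{printed} on $\delta_0/|\theta|$, through the choice of $\sigma_2$. The list of
dependences printed in \cite[Theorem 1]{Ru} omits the complex domain, although the constants in
its proof depend on that domain and on $\delta_0$. I do not claim a constant independent of the
domain.
\end{remark}

\subsection{Domains and norms}

Put
\[
N=\sqrt{2M_0/R_0},\qquad \nu=\frac{\sqrt\eps}{C_*\eta},\qquad \delta=\frac{\delta_0}K,\qquad
\sigma=\sigma_0-|\theta|\sigma_2 .
\]
The large constant $K$ is fixed in Section 4; in particular $8\delta\le\sigma$. The constant
$C_*$ is chosen last, so $\nu<1/C_*$ is as small as we wish. Cauchy's inequality gives
$\|Q\|\le2M_0$, $\gamma_0\le M_0$ and $\lambda\le C$. Thus $N\ge1$, $\|A\|\le N$ and
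$\|A^{-1}\|\le\sqrt{a/R_0}\le N$. Since $\tau\ge1$, the definition of $\eta$ yields
\begin{equation}\label{two}
\frac{\sqrt{M_0\eps}}{\gamma_0\delta^{\tau+1}}\le\frac{C\nu\lambda^2}N,\qquad
\sqrt{\frac\eps{R_0}}\le C\nu\lambda^2\min(\delta^2,N^{-2})\le\frac{C\nu\lambda^2\delta}N .
\end{equation}
Write $|p|_Q=|Q^{1/2}p|$. All the momenta we meet satisfy $|p|_Q\le C\lambda\sqrt\eps$, and for
them \eqref{two} gives
\begin{equation}\label{hess}
\|D^2H_0-Q\|+\eps\|\partial_p^2H_1\|\le C(M_0|p|+\eps)\le C\nu R_0 .
\end{equation}

Linearising the field $\psi\,\partial_x$ at $0$, we can write $x_0(s)=\sx_0(e^s)$, where $\sx_0$
is holomorphic near $0$, $\sx_0'(0)>0$ and $u\sx_0'(u)=\psi(\sx_0(u))$. Antiperiodicity of
$\psi$ gives $\sx_0(-e^s)=x_0(s_*-s)-2\pi$ for some real $s_*$. So $\sx_0$ maps $\R$ onto
$(-2\pi,2\pi)$. Fix $L$ such that the image of $[2-L,L-2]$ contains $[r-2\pi,2\pi-r]$. Let
$\cU(d)$ be the $d$-neighbourhood of the closed double sector $|u|\le L$, $|\arg(\pm u)|\le\rho$.
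It is star-shaped about $0$. By admissibility there is a small $r_0>0$ such that on $\cU(5r_0)$
the function $\sx_0$ is holomorphic, $|\sx_0'|\asymp1$ and $|\Im\sx_0|<\sigma_2$.

For $z=(u,\phi)$, with $\phi$ taken modulo $2\pi\Z^n$, and for $1\le t\le3$, set
\[
\Omega_t=\cU\big((4-t)r_0\big)\times\{|\Im\phi|<\sigma-t\delta\},\qquad
w=\delta+\frac{\delta^2}{(\sigma-|\Im\phi|)^2},\qquad \|f\|_t=\sup_{\Omega_t}\frac{|f|}w .
\]
Covectors $P=(v,J)$ and vectors $b=(b^u,b^\phi)$ carry the dual norms
\[
|P|^2=|v|^2+|AJ|^2,\qquad |b|^2=|b^u|^2+|A^{-1}b^\phi|^2 .
\]
We have $\delta\le w\le C$, and $w\le C\delta$ for real $\phi$. The weight changes by a bounded
factor between points of $\Omega_1$ whose angles differ by at most $\delta$. The ball of radius
$c\kappa\delta/N$ about a point of $\Omega_{t+\kappa}$ lies in $\Omega_t$. Hence
\begin{equation}\label{cauchy}
\|df\|_{t+\kappa}\le\frac{CN}{\kappa\delta}\|f\|_t,\qquad
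\|\partial_uf\|_{t+\kappa}\le\frac C\kappa\|f\|_t .
\end{equation}
The weight $w$ and the matrix $A$ serve only to make $C_*$ independent of $\delta_0$ and
$M_0/R_0$. A reader content with ``$\eps$ small enough'' may regard $w$, $\delta$ and $N$ as
constants.

\subsection{Localisation near the separatrix}

Let $\omega=\omega_0/\Lambda$ and $\gamma=\gamma_0/\Lambda$. By \eqref{two},
\begin{equation}\label{dio}
|k\cdot\omega|\ge\gamma|k|^{-\tau},\qquad \gamma\delta^{\tau+1}\ge N .
\end{equation}
Put $X_\ell=\ell u\,\partial_u+\omega\cdot\partial_\phi$ and $\varsigma=\lambda\sqrt{\eps/a}$.

\begin{lemma}[Normal form]\label{nf}
There are a real-analytic chart $q(z)=(\sx(u),\phi+\vartheta(u))$ on $\Omega_1$, with
$\sx=\sx_0+O(\nu)$, and a closed one-form $p_*+d\chi$ such that, for $|P|<1$,
\[
\cH(P,z)=\frac1{\lambda^2\eps}H\big(p_*+d\chi+\varsigma\,q'(z)^{-T}P,\ q(z)\big)
=f(z)+\big(X_1+g(z)\big)\cdot P+O(P^2)
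\]
satisfies $\|f\|_1+\|g\|_1\le C\nu/N$ and
\begin{equation}\label{twist}
\|\partial_P^2\cH\|\le C_0,\qquad \|\partial_J^2\cH-A^2\|\le\tfrac14,
\end{equation}
with a constant $C_0$. The flow of $\cH$ is that of $H$, with time multiplied by $\Lambda$.
\end{lemma}

The chart need only be locally injective in the complex domain. It is injective on real points.

\begin{proof}
\emph{The separatrix of $H_*=H_0(p)+\eps U(x)$.} On real lines through $0$ the function
$\partial_y^2H_0$ is non-negative and has second derivative $O(M_0)$, and its value at $0$ is
$a$. So $|\nabla\partial_y^2H_0(0)|\le C\sqrt{aM_0}$ (Glaeser's inequality: expand to distance
$c\sqrt{a/M_0}$). For $|y|\le C\varsigma$ it follows that
\[
\nabla H_0(y,0)=(0,\omega_0)+ay\big[(1,\theta)+O(\beta)\big],\qquad
\beta=\varsigma\sqrt{M_0/a}\le C\nu\delta R_0/a,
\]
the last inequality by \eqref{two}. The equation $H_0(y,0)=\frac12\lambda^2\eps\psi^2$ therefore
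has a solution $y_*=\varsigma\psi(1+O(\beta))$, holomorphic in $\psi$. Let $p_*=(y_*,0)$. On
this separatrix the flow of $H_*$ is
\[
\dot x=\Lambda\psi\,\varpi,\qquad \dot\varphi=\omega_0+(\theta+O(\beta))\,\dot x,
\]
where $\varpi=1+O(\beta)$ equals $1$ at $\psi=0$. We have used $|\theta|\le C$.

With $x=\sx_0(u_0)$, the first equation reads $\dot u_0=\Lambda u_0\varpi$. The substitution
\[
u=u_0\exp\int_0^{u_0}\Big(\frac1\varpi-1\Big)\frac{du_0}{u_0}=u_0+O(\beta)
\]
turns it into $\dot u=\Lambda u$ and is invertible over $\cU(3r_0)$. This defines $\sx(u)$.
Integrating the second equation defines $\vartheta$, with $\vartheta(0)=0$ and
$d\vartheta/dx=\theta+O(\beta)$. In the chart $q(z)$ the motion is $\Lambda X_1$, and
$\sigma_0-|\Im\varphi|\ge\frac12(\sigma-|\Im\phi|)$ on $\Omega_1$.

\emph{Averaging.} Let $\chi$ be the zero-mean solution of
$\omega_0\cdot\partial_\varphi\chi=\eps\,(U(x)-H_1(0,q,\eps))$. Lemma~\ref{russ}, Cauchy's
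inequality and \eqref{two} give
\[
|d\chi|_Q\le\frac{C\sqrt{M_0}\,\eps}{\gamma_0(\sigma-|\Im\phi|)^{\tau+1}}
\le C\lambda\sqrt\eps\,\frac{\nu w}N .
\]

\emph{Estimates.} If $(y,I)=q'^{-T}P$, then $I=J$ and $y+\theta\cdot I=v/\sx'+O(\nu)|P|$,
because $\beta\|A^{-1}\|\le C\nu$. So $|\varsigma q'^{-T}P|_Q\asymp\lambda\sqrt\eps\,|P|$. By
\eqref{hess}, $\partial_P^2\cH$ is the quadratic form $(v/\sx')^2+AJ\cdot AJ+O(\nu)|P|^2$, which
proves \eqref{twist}. Finally,
\begin{align*}
\lambda^2\eps f&=\big[H_0(p_*+d\chi)-H_0(p_*)-\omega_0\cdot\partial_\varphi\chi\big]
+\eps\big[H_1(p_*+d\chi,q,\eps)-H_1(0,q,\eps)\big],\\
\Lambda\,q'g&=\big[\nabla H_0(p_*+d\chi)-\nabla H_0(p_*)\big]+\eps\,\partial_pH_1 .
\end{align*}
In each line, the first term contributes at most $C|d\chi|_Q/(\lambda\sqrt\eps)$ to $|f|$ or
$|g|$, by \eqref{hess}. The second contributes at most $C\lambda^{-1}\sqrt{\eps/R_0}$. Both
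quantities are $O(\nu w/N)$.
\end{proof}

\section{KAM theory for a whisker}

\subsection{Hyperbolic KAM theorem}

\begin{theorem}\label{kam}
Assume \eqref{dio}. Let $\cH=f+(X_1+g)\cdot P+O(P^2)$ be real-analytic on
$\{|P|<1\}\times\Omega_1$ and satisfy \eqref{twist}. Suppose $\mu=\|f\|_1+\|g\|_1\le c/N$. Then
there are a real number $\ell$, a real-analytic map $\Psi$ on $\Omega_2$ which is invertible
over $\Omega_3$, and a real-analytic closed one-form $\Pi$ on $\Omega_3$, such that
\[
\cH(\Pi(z),z)=\mathrm{const},\qquad \partial_P\cH(\Pi(z),z)=\Psi_*X_\ell
\qquad\text{on }\Omega_3,
\]
and $\|\Pi\|_3\le C\mu$, $|\Psi-\mathrm{id}|+|\ell-1|\le C\delta\mu$, $\|\Psi'-1\|\le CN\mu$.
\end{theorem}

The theorem follows by iterating the next lemma; see Appendix B. For a loss of domain
$0<\kappa<1$ we write $\lesssim$ for $\le C\kappa^{-m}$, where $m$ depends only on $\tau$.

\begin{lemma}[Iterative lemma]\label{step}
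Let $\cH=\mathrm{const}+f+(X_\ell+g)\cdot P+O(P^2)$ on $\{|P|<\frac12\}\times\Omega_t$, where
$\frac12\le\ell\le2$, and let \eqref{twist} hold with both bounds doubled. Let
$\mu=\|f\|_t+\|g\|_t$, $t+\kappa\le2$ and $N\mu\le c\kappa^m$. Then there are a closed one-form
$\alpha$, a map $\Phi=\mathrm{id}+b:\Omega_{t+\kappa}\to\Omega_{t+\kappa/2}$ and a real $\ell'$
with
\[
\|\alpha\|_{t+\kappa/2}\lesssim\mu,\qquad |b|+|\ell'|\lesssim\delta\mu,\qquad
\|b'\|\lesssim N\mu,
\]
such that $\cH_+(P,z)=\cH\big(\alpha(\Phi z)+\Phi'(z)^{-T}P,\ \Phi z\big)$ has an expansion of
the same form, with $\ell+\ell'$ in place of $\ell$ and
$\|f_+\|_{t+\kappa}+\|g_+\|_{t+\kappa}\lesssim N\mu^2$.
\end{lemma}

\subsection{Proof of the Iterative lemma}

Let $D$ denote differentiation along $X_\ell$, and let $B=\partial_P^2\cH(0,z)$. By
Lemma~\ref{lin} we can solve $DS=\av{f(0,\cdot)}-f$ with $\|dS\|_{t+\kappa/4}\lesssim\mu$. Put
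\[
\alpha=dS+\xi\cdot d\phi,\qquad \hat g=g+B\alpha,
\]
and choose $\xi\in\R^n$ so that $\av{\hat g^\phi(0,\cdot)}=0$. This is possible because the mean
of the $JJ$-block of $B$ is within $\frac12$ of the isometry $A^2$. Means involve only real
$\phi$, where $w\le C\delta$, so $|A\xi|\lesssim\delta\mu$. Hence $\|\alpha\|$ and $\|\hat g\|$
are $\lesssim\mu$ on $\Omega_{t+\kappa/4}$. By Taylor's formula,
\[
\cH(\alpha,z)=\mathrm{const}+f_1,\qquad \partial_P\cH(\alpha,z)=X_\ell+\hat g+g_1,\qquad
\|f_1\|+\|g_1\|\lesssim\mu^2 .
\]
Apply Lemma~\ref{lin} again, to $\hat g^u$ and to the components of $A^{-1}\hat g^\phi$, to solve
\[
(D-\ell)\,b^u=\hat g^u-\ell'u,\qquad Db^\phi=\hat g^\phi
\]
with $|b|+|\ell'|\lesssim\delta\mu$ on $\Omega_{t+\kappa/2}$. Cauchy's inequality gives
$\|b'\|\lesssim N\mu$ on $\Omega_{t+\kappa}$. As $N\mu\le c\kappa^m$, the map $\Phi$ and the
segments from $z$ to $\Phi z$ stay in $\Omega_{t+\kappa/2}$, and $\|b'\|\le\frac12$.

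Now $f_+=f_1\circ\Phi$. Since $X_\ell\circ\Phi=X_\ell+\ell b^u\partial_u$, the two equations for
$b$ give
\[
\Phi'g_+=(X_\ell+\hat g+g_1)\circ\Phi-\Phi'X_{\ell+\ell'}
=(\hat g\circ\Phi-\hat g)+g_1\circ\Phi-\ell'u\,\partial_ub .
\]
By \eqref{cauchy} and $\delta\le w$, each of the three terms is $\lesssim N\mu^2w$. \qed

\section{Splitting problem}

\subsection{The two whiskers and their torus}

Apply Theorem~\ref{kam} to the Hamiltonian of Lemma~\ref{nf}, and let $W^u$ be the graph of
$\Pi$ over $\Psi((-L,L)\times\T^n)$. It is Lagrangian and lies in an energy level, so the flow is
tangent to it. Its dynamics is conjugate to $X_\ell$. Therefore $W^u$ contains an invariant
torus $\cT^u$, lying over $\Psi(\{0\}\times\T^n)$, with frequency $\Lambda\omega=\omega_0$ in the
original time. All orbits of $W^u$ tend to $\cT^u$ in the past.

The Hamiltonian $H(-p,q)$ satisfies the same hypotheses, with $-\omega_0$ in place of $\omega_0$.
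Reversing $p$ and time, we obtain a stable whisker $W^s$ of $H$, attached to a torus $\cT^s$ of
frequency $\omega_0$. Over $|x|\le2\pi-r$ the whiskers are graphs of closed forms
\[
p^{u,s}=\xi^{u,s}\cdot d\varphi+dS^{u,s},
\]
on which $H$ takes constant values $c^{u,s}$.

\begin{lemma}\label{same}
$\cT^u=\cT^s$, $\xi^u=\xi^s$ and $c^u=c^s$.
\end{lemma}

\begin{proof}
By \eqref{hess}, $\partial_p^2H\ge R_0/2$ between the two graphs. On an orbit in $\cT^u$ we have
$\dot q=\partial_pH(p^u,q)$, and so
\[
c^s-c^u\ge\dot q\cdot(p^s-p^u)+\tfrac14R_0|p^s-p^u|^2 .
\]
The time average of $\dot q\cdot(p^s-p^u)$ is $\omega_0\cdot(\xi^s-\xi^u)$. Average this
inequality, and add the one obtained by exchanging $u$ and $s$. Everything cancels except the
quadratic terms, whose averages must therefore vanish. Orbits are equidistributed on $\cT^u$, so
$p^s=p^u$ on its projection. This gives $c^u=c^s$. It also gives $\xi^u=\xi^s$, since the
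projection carries all $n$ basic cycles. Finally $\cT^u\subset W^s$, so the orbits of $\cT^u$
tend to $\cT^s$. Two minimal compact sets at distance zero coincide.
\end{proof}

Every step of the construction depends continuously on the data, and the iteration converges
uniformly. This proves part 1 of Theorem~\ref{main}.

\subsection{The splitting potential}

Consider the upper loop of the separatrix and put $u=e^s$. The lower loop is treated in the same
way with $u=-e^s$. Let $\mathcal I$ be the interval of $s$ corresponding to $r\le x\le2\pi-r$.
Let $(\check u,\check\phi)$ be the chart used for $W^s$, translated by $2\pi$ in $x$.

Since $\psi(x-2\pi)=-\psi(x)$, over $\mathcal I$ both constructions start from the same form
$p_*+d\chi$. Both charts linearise the motion of $H_*$ along this loop. Hence $u\check u$ and
$\check\phi-\phi$ are real constants, with $|u\check u|\asymp1$. For a small constant $h>0$,
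independent of $K$, the box
\[
\operatorname{dist}(\Re s,\mathcal I)\le h,\qquad |\Im s|\le\bar\rho:=\rho+2h,\qquad
|\Im\phi|\le\bar\sigma:=\sigma-4\delta
\]
therefore lies in the domain $\Omega_3$ of both charts. The change of charts distorts our norms
by bounded factors. Fix $K$ so large that also
\begin{equation}\label{K}
2\delta\bar\rho\le h,\qquad (5+2\sigma_0)\,\delta\le\delta_0/2 .
\end{equation}

Over the box the whiskers are graphs $P=\Pi^u$ and $P=\Pi^s$, with $|\Pi^{u,s}|\le C\nu w/N$. By
Lemma~\ref{same}, $\Pi^u-\Pi^s=d\Delta$ for a holomorphic function $\Delta$ that is periodic in
$\phi$. Set $\fS=\varsigma\Delta$. The energies agree, so $\Delta$ is annihilated by the vector
field $\int_0^1\partial_P\cH(\Pi^s+t\,d\Delta,z)\,dt$, which is $X_1+O(\nu w/N)$. This is the
characteristic field of \cite{Sa}. From now on we use Euclidean norms, which costs a factor $N$:
\begin{equation}\label{transport}
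(1+g_1)\,\partial_s\Delta+(\omega+g_2)\cdot\partial_\phi\Delta=0,\qquad
|g_1|+|g_2|+|d\Delta|\le C\nu w .
\end{equation}
Solving for $\partial_s\Delta$, we get $|\omega\cdot\partial_\phi\Delta|\le C\nu$ and
\begin{equation}\label{ineq}
|\partial_s\Delta+\omega\cdot\partial_\phi\Delta|
\le C\nu w\,\big(|\omega\cdot\partial_\phi\Delta|+|\partial_\phi\Delta|\big).
\end{equation}

\subsection{The energy inequality}

Write $\Delta=\sum\Delta_k(s)e^{ik\cdot\phi}$, and fix a real $s_0$ in the box. For $0<t\le1$
put
\[
E_k=\bar\rho\,|k\cdot\omega|+\bar\sigma|k|,\qquad E=\min_{k\ne0}E_k,\qquad
G(t)=\sum_kE_k\,e^{2t\bar\sigma|k|}\int_{-t\bar\rho}^{t\bar\rho}|\Delta_k(s_0+is_1)|^2\,ds_1 .
\]
The mean of $\Delta$ does not contribute, since $E_0=0$. Let $w(t)$ be the value of $w$ at
$|\Im\phi|=t\bar\sigma$.

\begin{lemma}\label{energy}
$G'(t)\ge2E\,\big(1-C\nu w(t)\big)\,G(t)$.
\end{lemma}

\begin{proof}
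Let $R=\partial_s\Delta+\omega\cdot\partial_\phi\Delta$. Then
$\partial_{s_1}\Delta_k=(k\cdot\omega)\Delta_k+iR_k$, whence
\[
|\Delta_k(s_0+it\bar\rho)|^2+|\Delta_k(s_0-it\bar\rho)|^2
\ge\Big|\int\partial_{s_1}|\Delta_k|^2\Big|
\ge2|k\cdot\omega|\int|\Delta_k|^2-2\int|\Delta_k||R_k| .
\]
All integrals are over $|s_1|\le t\bar\rho$. Write $[F]^2=\sum_ke^{2t\bar\sigma|k|}\int|F_k|^2$,
and let $\mathsf E$ be the Fourier multiplier $E_k$. Differentiating $G$ and using the
Cauchy--Schwarz inequality, we find
\[
G'\ge2[\mathsf E\Delta]^2-2\bar\rho\,[\mathsf E\Delta]\,[R].
\]
By Parseval's identity, $[F]^2$ is comparable, with constants depending only on $n$, to the
integral of $|F|^2$ over the segment times the $2^n$ tori $\Im\phi\in\{\pm t\bar\sigma\}^n$. So
\eqref{ineq} gives $[R]\le C\nu w(t)[\mathsf E\Delta]$. Finally $C\nu w\le1$ and
$[\mathsf E\Delta]^2\ge EG$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

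We have $E\ge\bar\sigma\ge\sigma_0/4$. The bounds on $\partial_\phi\Delta$ and
$\omega\cdot\partial_\phi\Delta$ thus give $G(1)\le C\nu^2$. Also
$\int_0^1w(t)\,dt\le C\delta$. Integrating Lemma~\ref{energy} from $\delta$ to $1$, we obtain
for small $\nu$
\[
G(\delta)\le C\nu^2e^{-2(1-2\delta)E},
\]
uniformly in $s_0$. This bounds the $L^2$ norm of $\tilde\Delta=\Delta-\av\Delta$ on the polydisc
of radius $c\delta$ about any point of $\mathcal I\times\T^n$. At such a point, therefore,
\[
|\tilde\Delta|+|d\tilde\Delta|\le C\nu\,\delta^{-n-2}e^{-(1-2\delta)E}.
\]
By \eqref{K},
\[
(1-2\delta)E_k\ge\Big(\rho|k\cdot\omega|+(\sigma-\tfrac12\delta_0)|k|\Big)
+\Big(h|k\cdot\omega|+\delta|k|\Big).
\]
The first bracket is the exponent in \eqref{est}; let $E_*$ be its minimum over $k\ne0$. By
\eqref{dio} the second is at least
$c(\gamma\delta^\tau)^{1/(\tau+1)}\ge c\,\delta^{-1/(\tau+1)}$, which absorbs the factor
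$\delta^{-n-2}$. So $|\tilde\Delta|+|d\tilde\Delta|\le C\nu e^{-E_*}$.

The mean of \eqref{transport} reads
\[
(1+\av{g_1})\,\partial_s\av\Delta=-\av{g_1\partial_s\tilde\Delta+g_2\cdot\partial_\phi\tilde\Delta}.
\]
Hence $\av\Delta$ obeys the same bound once we make it vanish at one point of $\mathcal I$. The
change from $(s,\phi)$ to $(x,\varphi)$ has bounded derivatives, and so does its inverse. Since
$\varsigma\le C\sqrt{\eps/R_0}$ and $\nu=\sqrt\eps/(C_*\eta)$, we get \eqref{est} for large
$C_*$. The triangle inequality then gives \eqref{printed}.

For each loop, the restriction of $\fS$ to the section $x=\pi$ has at least $n+1$ critical
points on $\T^n$. At each of them \eqref{transport} forces $\partial_s\Delta=0$ as well. So the
point lies on both whiskers, and its orbit is homoclinic to $\cT$. In rescaled time,
$\dot u=u+O(\nu)$ on $W^u$ and $\dot{\check u}=-\check u+O(\nu)$ on $W^s$. The orbit therefore
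meets the section $x\equiv\pi\pmod{2\pi}$ only once, and the sign of $\dot x$ there identifies
the loop. Thus the $2n+2$ orbits are distinct. \qed

\begin{remark}[The restriction in \eqref{printed} is needed]\label{example}
Let $n=2$. Take a Diophantine $\omega_0=(\omega_{01},1)$, $0<\omega_{01}<1$, such that
$|k\cdot\omega_0|\le|k|^{-7}$ for infinitely many primitive $k$. For a large such $k$ let
\[
H_0=\omega_0\cdot I+\tfrac12(y+I_1)^2+\tfrac12|I|^2,\qquad
H_1=\lambda^2(\cos x-1)(1+\mu\cos k\cdot\varphi),\qquad \mu=e^{-\sigma_0|k|},
\]
where $\lambda$ is a small constant. Choose $\eps$ so that $\Lambda=|k|^{-3}$. Then
$\theta=(1,0)$, $|k_1|\ge|k|/2$ and $|k\cdot\omega|\le|k|^{-4}$.

If $l$ is not a multiple of $k$, then $k_1(l\cdot\omega_0)-l_1(k\cdot\omega_0)$ is a non-zero
integer. For $|l|\le|k|^{3/2}$ this gives $|l\cdot\omega|\ge|k|^2/2$. So the non-multiples of $k$
contribute $O(e^{-c|k|^{3/2}})$ to the sum in \eqref{printed}. If $\sigma_2\ge3\delta_0$, the
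whole sum is therefore $O(\mu e^{-\delta_0|k|/2})$, for any fixed $\rho>0$.

On the other hand, the $k$-dependent term of $H_1$ is $O(\mu^{3/4})$ for $|\Im q|<\sigma_0/4$.
The formulas of our construction do not depend on the strip. Carried out in this narrower one,
it places both whiskers within $O(\varsigma\mu^{3/4})$ of $p_*$. Their generating functions,
divided by $\varsigma$, then solve the linearised Hamilton--Jacobi equation up to
$O(\mu^{3/2})$. Its solution is unique up to a constant, so Lemma~\ref{lin} gives, at $x=\pi$
and up to a constant,
\begin{align*}
\Delta&=\mu\int_\R\big(1-\cos x_0(s)\big)
\cos\big(k\cdot\phi+(k\cdot\omega)s+k_1x_0(s)\big)\,ds+O(\mu^{3/2})\\
&=\mu\Big(\frac{4\cos k\cdot\phi}{1-4k_1^2}+O(|k|^{-4})\Big).
\end{align*}
For the last step, drop $(k\cdot\omega)s$ and use $ds=dx/(2\sin\frac x2)$. The oscillation of
$\fS$ is thus at least $c\varsigma\mu|k|^{-2}$, and \eqref{printed} fails for large $k$.
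\end{remark}

\appendix
\section{Linear equations}

The first lemma is R\"ussmann's \cite{Rs}. We recall the proof.

\begin{lemma}\label{russ}
Let $|k\cdot\omega|\ge\gamma|k|^{-\tau}$ for $k\neq0$, and let $f$ be periodic and holomorphic
with $|f|\le1$ for $|\Im\phi|<d+d'$. The zero-mean solution of
$\omega\cdot\partial_\phi F=f-\av f$ satisfies $|F|\le C\gamma^{-1}d'^{-\tau}$ for
$|\Im\phi|\le d$.
\end{lemma}

\begin{proof}
The numbers $k\cdot\omega$ with $|k|\le M$ are $\gamma(2M)^{-\tau}$-separated, and one of them is
$0$. So $\sum_{0<|k|\le M}|k\cdot\omega|^{-2}\le4\gamma^{-2}(2M)^{2\tau}$. Summation by parts
gives $\sum_{k\ne0}|k\cdot\omega|^{-2}e^{-2d'|k|}\le C\gamma^{-2}d'^{-2\tau}$. Parseval's
identity gives $\sum|f_k|^2e^{2(d+d')|k|}\le2^n$. Apply the Cauchy--Schwarz inequality to the
Fourier series of $F$.
\end{proof}

\begin{lemma}\label{lin}
Assume \eqref{dio}. Let $\frac12\le\ell\le2$, let $D$ be differentiation along $X_\ell$, and let
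$j\in\{0,1\}$. Given a real-analytic $f$ with $\|f\|_t\le1$, let $f_*$ be the coefficient of
$u^j$ in $\av f$. Then $|f_*|\le C\delta$, and the equation
\[
(D-j\ell)S=f-f_*u^j
\]
has a real-analytic solution with $|S|\lesssim\delta$ and $|dS|\lesssim w$ on
$\Omega_{t+\kappa}$.
\end{lemma}

\begin{proof}
Since $w\le C\delta$ for real $\phi$, both $\av f$ and $f_*$ are $O(\delta)$. Solve
$\omega\cdot\partial_\phi F=f-\av f$, treating $u$ as a parameter. Lemma~\ref{russ}, with
$d=|\Im\phi|$ and $d'=\kappa\delta/4$, gives
$\|F\|_{t+\kappa/4}\lesssim(\gamma\delta^\tau)^{-1}\le\delta/N$. For $S=F+S_1$ it remains to
solve
\[
(D-j\ell)S_1=f_1,\qquad f_1=\big(\av f-f_*u^j\big)-\ell\,(u\partial_u-j)F .
\]
Neither term of $f_1$ contains $u^j$. By the Schwarz lemma, $f_2=f_1-jf_1(0,\phi)$ satisfies
$|f_2|\le C|u|^{j+1}\sup_u|f_1|$ for each $\phi$. The domain is star-shaped in $u$, so we may set
\[
S_1=\int_{-\infty}^0e^{-j\ell t'}f_2(e^{\ell t'}u,\phi+\omega t')\,dt'
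-j\int_0^\infty e^{-\ell t'}f_1(0,\phi+\omega t')\,dt' .
\]
Both integrals converge exponentially, and $S_1$ solves the equation.

These formulas leave $\Im\phi$ unchanged. Hence the linear map $f_1\mapsto S_1$ is bounded both
in the supremum norm and in the weighted norm, and it preserves independence of $\phi$. Applying
it to the two terms of $f_1$ separately, we get $S=S^0(u)+\tilde S$ with $|S^0|\le C\delta$ and
$\|\tilde S\|_{t+\kappa/2}\lesssim\delta/N$. Now use Cauchy's inequality in $u$ for $S^0$, and
\eqref{cauchy} for $\tilde S$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{kam}}

Apply Lemma~\ref{step} repeatedly, with $t_j=2-2^{-j}$ and $\kappa_j=2^{-j-1}$ for $j\ge0$. The
errors satisfy $\mu_{j+1}\le C2^{mj}N\mu_j^2$. If $N\mu$ is small, induction gives
$\mu_j\le2^{-(m+1)j}\mu$. So the smallness condition of the lemma holds at every step, and
\[
\sum\|\alpha_j\|\le C\mu,\qquad \sum\big(\sup|b_j|+|\ell_j'|\big)\le C\delta\mu,\qquad
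\sum\sup\|b_j'\|\le CN\mu .
\]
Let $\Psi_j=\Phi_0\circ\dots\circ\Phi_{j-1}$. Then $|\Psi_j-\mathrm{id}|\le C\delta\mu$ and
$\|\Psi_j'-1\|\le CN\mu$ on $\Omega_{t_j}$. The $j$-th Hamiltonian is
$\cH(O(\mu)+\Psi_j'^{-T}P,\Psi_jz)$, where the term $O(\mu)$ does not depend on $P$. It is thus
defined for $|P|<\frac12$, and its Hessian in $P$ is that of $\cH$ up to $O(N\mu)$. The
remaining hypotheses of the lemma therefore persist along the induction.

Since $|\Psi_{j+1}-\Psi_j|\le2|b_j|$, the maps $\Psi_j$ converge on $\Omega_2$ to a map $\Psi$.
Also $\ell_j\to\ell$. For $z\in\Omega_3$, the map $z'\mapsto z+z'-\Psi_j(z')$ contracts the ball
of radius $c\delta/N$ about $z$ into itself. So $\Psi_j^{-1}$ and $\Psi^{-1}$ are defined on
$\Omega_3$ and take values in $\Omega_2$. The closed forms
$\Pi_j=\sum_{i<j}(\Psi_i^{-1})^*\alpha_i$ converge on $\Omega_3$ to a form $\Pi$ with
$\|\Pi\|_3\le C\mu$. By construction,
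\[
\cH(\Pi_j,z)=\mathrm{const}+f_j\circ\Psi_j^{-1},\qquad
\partial_P\cH(\Pi_j,z)=(\Psi_j)_*(X_{\ell_j}+g_j),
\]
where $f_j$, $g_j$ are the errors at step $j$. Let $j\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{A} V.I. Arnold. Instability of dynamical systems with several degrees of freedom.
\emph{Soviet Math. Dokl.} 5 (1964).
\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, T.M. Seara. Exponentially small splitting
of separatrices beyond Melnikov analysis: rigorous results. arXiv:1201.5152.
\bibitem{DG} A. Delshams, P. Guti\'errez. Splitting potential and the Poincar\'e--Melnikov
method for whiskered tori in Hamiltonian systems. \emph{J. Nonlinear Sci.} 10 (2000).
\bibitem{DGS} A. Delshams, P. Guti\'errez, T.M. Seara. Exponentially small splitting for
whiskered tori in Hamiltonian systems: flow-box coordinates and upper bounds.
\emph{Discrete Contin. Dyn. Syst.} 11 (2004).
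\bibitem{El} L.H. Eliasson. Biasymptotic solutions of perturbed integrable Hamiltonian systems.
\emph{Bol. Soc. Brasil. Mat.} 25 (1994).
\bibitem{FHLM} \'A. Fern\'andez-Mora, \`A. Haro, R. de la Llave, J.M. Mondelo. Simultaneous
computation of whiskered tori and their whiskers in Hamiltonian systems using flow maps.
arXiv:2507.06123.
\bibitem{Gr} S.M. Graff. On the conservation of hyperbolic invariant tori for Hamiltonian
systems. \emph{J. Differential Equations} 15 (1974).
\bibitem{Gu} A. Gulkanov. Asymptotics of separatrix splitting in Gallavotti's problem.
arXiv:2611.40132.
\bibitem{Ko} A.N. Kolmogorov. On conservation of conditionally periodic motions for a small
change in Hamilton's function. \emph{Dokl. Akad. Nauk SSSR} 98 (1954).
\bibitem{La} V.F. Lazutkin. Splitting of separatrices for the Chirikov standard map. VINITI
preprint, 1984.
\bibitem{LMS} P. Lochak, J.-P. Marco, D. Sauzin. On the splitting of invariant manifolds in
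multidimensional near-integrable Hamiltonian systems. \emph{Mem. Amer. Math. Soc.} 163 (2003),
no.~775.
\bibitem{Ma} J.N. Mather. Action minimizing invariant measures for positive definite Lagrangian
systems. \emph{Math. Z.} 207 (1991).
\bibitem{PT} A.V. Pronin, D.V. Treschev. Continuous averaging in multi-frequency slow-fast
systems. \emph{Regul. Chaotic Dyn.} 5 (2000).
\bibitem{Ru} M. Rudnev. Hamilton-Jacobi method for a simple resonance. arXiv:math/0305143.
\bibitem{RT} M. Rudnev, V. Ten. Sharp upper bounds for splitting of separatrices near a simple
resonance. \emph{Regul. Chaotic Dyn.} 9 (2004).
\bibitem{RW} M. Rudnev, S. Wiggins. On a homoclinic splitting problem.
\emph{Regul. Chaotic Dyn.} 5 (2000).
\bibitem{Rs} H. R\"ussmann. On optimal estimates for the solutions of linear partial
differential equations of first order with constant coefficients on the torus.
\emph{Lecture Notes in Phys.} 38, Springer, 1975.
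\bibitem{Sa} D. Sauzin. A new method for measuring the splitting of invariant manifolds.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 34 (2001), 159--221.
\bibitem{Tr} D.V. Treschev. A mechanism for the destruction of resonance tori in Hamiltonian
systems. \emph{Mat. Sb.} 180 (1989).
\end{thebibliography}

\end{document}
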